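# A Deterministic Clock Auction That Beats Greedy for Weighted $k$-Set Packing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider welfare maximization for single-minded bidders, each of whom wants a publicly known bundle of at most $k$ items and has a private value for it. Without incentives, this is the weighted $k$-Set Packing Problem, whose approximation threshold was recently shown to be $(\frac14+o(1))k$. For deterministic truthful mechanisms, we know of no constant-factor improvement on the ratio $k$ of the greedy mechanism of Lehmann, O'Callaghan and Shoham from 2002.

In this paper, we obtain such an improvement. We give a deterministic polynomial-time mechanism with ratio $(\frac{\ln 5}{2}+\eta)k$ for every $\eta>0$ and all sufficiently large $k$, where $\frac{\ln 5}{2}<0.805$. It is an ascending clock auction, and hence also obviously strategyproof and weakly group-strategyproof. It uses an approximation algorithm as a black box, and any deterministic algorithm that beats $\frac k2$ by a constant factor yields an auction that beats $k$ by a constant factor. For conflict graphs of maximum degree $d$, the same method gives a deterministic clock auction with ratio $O(d(\log\log d)^2/\log d)$.

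## 1 Introduction

In a combinatorial auction with *known single-minded bidders*, every bidder wants one publicly known bundle of items and has a private value for it. A mechanism selects bidders with pairwise disjoint bundles and charges them payments. It aims to maximize the *welfare*, the total value of the selected bidders. It is *truthful* if reporting the true value is a dominant strategy. For a deterministic mechanism, this requires *monotonicity*: a winner who raises her bid must still win. If all bundles have at most $k$ items, the underlying optimization problem is the weighted $k$-Set Packing Problem.

On the algorithmic side, this problem is well understood for large $k$. The greedy algorithm has ratio $k$. Chandra and Halldórsson [9] reduced the leading coefficient to $\frac23$, Berman [4] to $\frac12$, Neuwohner [24] to $0.4986$, and Taziki and Zenklusen [25] to about $0.4227$. Very recently, Hajiaghayi and Mittal [13] and Hu, Ma, Wu, Zhang and Chen [18] gave deterministic algorithms with coefficient $\frac14+o(1)$. Both papers also show that this is optimal unless $\mathsf{NP}\subseteq\mathsf{BPP}$.

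None of these improvements comes with a monotonicity guarantee. Lehmann, O'Callaghan and Shoham [20] showed that greedy allocation can be made truthful, which gives ratio $k$. Mu'alem and Nisan [23] and Briest, Krysta and Vöcking [6] developed rules for combining monotone algorithms, but these presuppose monotone building blocks. Lavi and Swamy [19] turn LP rounding into mechanisms that are randomized and truthful in expectation. For general single-parameter problems, Chawla, Immorlica and Lucier [10] ruled out a black-box conversion of algorithms into truthful mechanisms that preserves the ratio. To our knowledge, it has remained open whether a deterministic polynomial-time truthful mechanism can achieve ratio $(1-\delta)k$ for a constant $\delta>0$.

Even less is known for *clock auctions*, in which personal prices rise until the bidders who still accept them form a feasible set. Clock auctions are weakly group-strategyproof [21] and obviously strategyproof [26]. The greedy mechanism does not have these properties in general. Dütting, Gkatzelis and Roughgarden [11] designed a polynomial-time clock auction with ratio $O(k)$. Christodoulou, Gkatzelis and Schoepflin [8] obtained ratio $O(\log n)$ for $n$ bidders and any downward-closed constraint, but their auction optimizes exactly over the feasible sets, which is NP-hard in our setting.

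In this paper, we show that a deterministic polynomial-time clock auction beats the greedy mechanism by a constant factor when $k$ is large.

## 2 Our Contribution

A clock auction is truthful however its prices are computed, so it may run any algorithm on the information it has. The difficulty is that this information is expensive. To learn whether a value exceeds a price, the auction must offer that price, and a bidder who declines is lost. A bidder can be *parked* at her current price, but then nothing more is learned about her.

Our first ingredient determines whom to park. At each price we call the approximation algorithm $\Theta(k)$ times, with penalties on items that have been used often. This produces a *pool* of $\Theta(k)$ disjoint packings, spread evenly over the items. If the algorithm has ratio $\frac k4$, then a bidder parked at a higher price conflicts with at most about four members of an average packing from the pool. If consecutive prices differ by a factor of $5$, we can therefore merge the packings and keep half of their total price. Rounding values to powers of $5$ with a suitable offset loses a factor of $\ln 5$. This explains the ratio $\frac k4\cdot 2\ln5$.

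A pool is so large that it may contain much of an optimum solution, at values far above the parking price. Our second ingredient deals with this. The conflict graph of a pool has degree $O(k)$, and in such graphs independent sets can be approximated within $o(k)$. We use this to raise the prices of unused pool members at a loss of lower order.

Finally, the number of prices is unbounded, so parked bidders must eventually be released again. We do this through an *archive* governed by a doubling rule. It loses only a polylogarithmic factor for each packing that it receives per round.

Several of our tools have predecessors.

- The pools are a constructive version of the decomposition of Carr and Vempala [7], obtained with a quadratic potential as in Blackwell's approachability argument [5].
- The accounting used to merge packings is in the style of the local ratio technique [3].
- Separating weight classes by shifted gaps follows the shifting technique [17] and is also used in [13, 18].
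- Doubling rules appear in streaming matching [12] and in the ascending auctions of Babaioff, Lavi and Pavlov [2].

Section 3 fixes notation and states the results we use. Section 4 constructs and merges the pools. Section 5 presents the auction and proves our main result.

**Theorem 1.** *For every $\eta>0$ there is $k_0$ such that for all $k\ge k_0$, there is a deterministic clock auction for known single-minded bidders with bundles of size at most $k$ that has approximation ratio $(\frac{\ln5}{2}+\eta)k$. Its running time is polynomial in $k$, the number of bidders and the logarithm of the largest value.*

If all bundles have size exactly $k$, as in $k$-dimensional matching, the auction remains truthful when the bundles are private. Indeed, a falsely declared bundle cannot contain the true one.

In Section 6, we consider auctions in which the winners must form an independent set of a public graph of maximum degree $d$. The deterministic truthful mechanisms that we know of for this setting have ratio $\Theta(d)$. One example is to optimize over the parts of the partition of Halldórsson and Lau [15].

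**Theorem 2.** *For all sufficiently large $d$, there is a deterministic polynomial-time clock auction for conflict graphs of maximum degree $d$ with approximation ratio $O(d(\log\log d)^2/\log d)$.*

Section 7 lists the questions that remain open.

## 3 Preliminaries

Every bidder $e$ has a non-empty bundle $I_e$ with $|I_e|\le k$ and a value $v_e\in\mathbb Z_{\ge0}$. Two distinct bidders are *neighbors* if their bundles intersect, so the feasible sets are the independent sets of this conflict graph. We write $\alpha(X)$ for the largest size of an independent subset of $X$. We write $N(X,Y)$ for the set of bidders in $Y$ that have a neighbor in $X$. A bidder has at most $k$ neighbors in any independent set.

**Definition 3 (Load, sparse set).** For a set $X$ of bidders and an item $x$, let $\lambda_X(x):=|\{e\in X:x\in I_e\}|$. We call $X$ *$\Delta$-sparse* if $\|\lambda_Y\|^2\le\Delta|Y|$ for all $Y\subseteq X$, where the norm is Euclidean.

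The number of pairs in $X\times Y$ with intersecting bundles is at most $\langle\lambda_X,\lambda_Y\rangle$. By the Cauchy–Schwarz inequality, a disjoint union of $h$ sets that are $D$-sparse is $hD$-sparse.

We use two algorithmic results.

**Theorem 4 ([18, Theorem 2]; see also [13, Theorem 1.1]).** *For every fixed $\xi>0$, weighted $k$-Set Packing with rational weights has a deterministic polynomial-time algorithm with ratio $(\frac14+\xi)k+O_\xi(1)$. The exponent of the running time does not depend on $k$.*

**Lemma 5.** *Let $\Delta$ be sufficiently large and let $\sigma:=5\Delta\ln\ln\Delta/\ln\Delta$. Given a $\Delta$-sparse set $X$, one can deterministically compute in polynomial time an independent set $S\subseteq X$ with $\alpha(X)\le\sigma|S|$.*

For graphs of maximum degree $\Delta$, a ratio of this order is known [14, 16], building on [1]. Appendix A gives a proof of the deterministic version for sparse sets.

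**Parameters.** Fix constants $c\ge1$, a rational $\epsilon\in(0,\frac14]$ and an integer $m\ge1$. We assume that we are given a deterministic polynomial-time algorithm $\mathcal A$ for weighted $k$-Set Packing with ratio $k/c$. Put
$$\beta:=1+\epsilon,\qquad M:=\beta^m,\qquad \gamma:=\frac{M-1}{M-1+c},$$
and let $C$ be an integer constant with
$$C\ge\max\{c,1/\epsilon\}\qquad\text{and}\qquad\frac{4c}{\sqrt{C\epsilon}\,(\sqrt M-1)}\le\epsilon.\tag{1}$$
The remaining parameters depend on $k$:
$$\rho:=\lceil k/c\rceil,\quad L:=C\rho,\quad D:=3C^2k/\epsilon,\quad q:=\lceil k/\ln^3k\rceil,\quad w:=\lceil3\log_\beta k\rceil,$$
$$g:=\lceil8\log_M\ln k\rceil,\quad h:=\lceil g/\epsilon\rceil,\quad H:=(h-1)m,\quad P:=(h+g)m,\quad\Delta:=hD.$$
We take $k$ large enough that conditions (B1)–(B5) of Appendix B hold. Constants in $O$-notation may depend on $c$, $\epsilon$ and $m$.

**Prices.** Let $\pi_u:=\epsilon\beta^u$ for $u\in\mathbb Z$. Every bidder in the auction has a *level* $u\ge0$ and the corresponding *price* $p(e)=\pi_u$. For a set $X$, we write $p(X)$ and $v(X)$ for its total price and total value. All bidders start at level $0$, where those of value $0$ leave.

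To *raise* a bidder is to increase her level by one. If the new price exceeds her value, she leaves and is removed from all sets that we maintain. The auction accesses the values only through raises. It ends with an independent set of remaining bidders, who win and pay their prices. Any such procedure is a clock auction, and it has the incentive properties stated above [21, 26].

Fix an optimum solution $O$. The *cost* of raising $e$ from level $u$ is $\pi_{u+1}-\pi_u=\epsilon\pi_u$ if $e\in O$, whether or not she leaves, and it is zero otherwise. The raises of one bidder that end at levels at most $u$ cost at most $\pi_u$ in total.

**Proposition 6.** *If the auction ends with the winner set $Z$ and all raises together cost at most $\Lambda\, p(Z)$, then $v(O)\le(1+\frac{\Lambda}{1-\epsilon})\,v(Z)$.*

*Proof.* A bidder $o\in O\setminus Z$ with $v_o\ge1$ has declined a price $\pi_u>v_o$. Her raises cost $\pi_u-\epsilon\ge(1-\epsilon)v_o$. Hence $(1-\epsilon)v(O\setminus Z)\le\Lambda p(Z)\le\Lambda v(Z)$. ∎

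## 4 The existence of evenly spread pools

This section contains no raises. We first extract from an arbitrary set of bidders many disjoint packings that rarely put a load much above $C$ on an item.

**Lemma 7.** *Given a set $F$ of bidders, one can compute in polynomial time a set $R\subseteq F$, partitioned into $L$ possibly empty independent sets, such that*

1. *$|R|\ge(1-\epsilon)^3\,C\,\alpha(F\setminus R)$,*
2. *$R$ is $D$-sparse,*
3. *$\|\lambda_R\|^2\le4Ck|R|$ and $\|(\lambda_R-C)^+\|^2\le4k|R|/\epsilon$.*

*We call $R$ a* pool *and the $L$ independent sets its* layers.

*Proof.* Start with $R':=\emptyset$ and $z_x:=0$ for every item $x$. Repeat the following $L$ times. Give each $e\in F\setminus R'$ the weight
$$\omega_e:=1-\epsilon-\frac{2\epsilon}{k}\sum_{x\in I_e}z_x .$$
Run $\mathcal A$ on the bidders of positive weight and add its output $A$ to $R'$ as a new layer. Then replace each $z_x$ by $\max\{0,\,z_x+\lambda_A(x)-1/\rho\}$.

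Every $z_x$ is a non-negative multiple of $1/\rho$. Let $\psi(z):=z(z+1/\rho)$. If $\lambda_A(x)=0$, the update changes $\psi(z_x)$ by exactly $-2z_x/\rho$. If $\lambda_A(x)=1$, the change is $2z_x+1-1/\rho-2z_x/\rho$. Therefore one iteration increases
$$\Phi:=|R'|-\frac\epsilon k\sum_x\psi(z_x)$$
by at least $\omega(A)+\frac{2\epsilon}{k\rho}\sum_xz_x$, where $z$ is the vector before the update.

Let $\alpha'$ be the value of $\alpha(F\setminus R')$ after the last iteration, and let $A^*$ be an independent set attaining it. The set $A^*$ is available in every iteration, and its bundles are disjoint. Hence
$$\omega(A)\ge\frac{\omega(A^*)}\rho\ge\frac1\rho\Big((1-\epsilon)\alpha'-\frac{2\epsilon}k\sum_xz_x\Big).$$
So every iteration increases $\Phi$ by at least $(1-\epsilon)\alpha'/\rho$. At the end, $\Phi\ge(1-\epsilon)C\alpha'\ge0$, which gives
$$|R'|\ge(1-\epsilon)C\alpha'\qquad\text{and}\qquad\|z\|^2\le k|R'|/\epsilon.\tag2$$

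The update rule implies $\lambda_{R'}(x)\le z_x+L/\rho=z_x+C$. Writing $\lambda$ for $\lambda_{R'}(x)$, we get $\lambda^2\le C\lambda+\frac12\lambda^2+\frac12z_x^2$. Summing over all items and using $C\ge1/\epsilon$ yields
$$\|\lambda_{R'}\|^2\le2Ck|R'|+\|z\|^2\le3Ck|R'|.\tag3$$

Let $R$ consist of those $e\in R'$ with $\sum_{x\in I_e}\lambda_{R'}(x)\le D$. For $Y\subseteq R$, we have $\|\lambda_Y\|^2=\sum_{e\in Y}\sum_{x\in I_e}\lambda_Y(x)\le D|Y|$. This proves the second property.

By (3), $|R'\setminus R|\le3Ck|R'|/D=\epsilon|R'|/C$. In particular, $|R|\ge(1-\epsilon)|R'|\ge\frac34|R'|$, so the third property follows from (2) and (3). Finally,
$$C\alpha(F\setminus R)\le C\alpha'+\epsilon|R'|\le\Big(\frac1{1-\epsilon}+\epsilon\Big)|R'|\le\frac{|R'|}{(1-\epsilon)^2}\le\frac{|R|}{(1-\epsilon)^3}.\qquad∎$$

Next, we merge pools whose prices form a geometric sequence.

**Lemma 8.** *Let $R_1,\dots,R_h$ be disjoint pools such that all bidders in $R_i$ have price $r_i$, where $r_{i+1}=Mr_i$. Let $B$ be their union. One can compute in polynomial time disjoint independent sets $S_1,\dots,S_q\subseteq B$ with*
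$$\sum_{j=1}^qp(S_j)\ge(1-\epsilon)\,\gamma\,\frac qL\,p(B).$$

*Proof.* We build disjoint independent sets $U_1,\dots,U_L$, which are initially empty, by processing the pools in the order $i=h,\dots,1$. A shift $s\in\mathbb Z_L$ assigns layer $a+s$ of $R_i$ to $U_a$ for every $a$. A member of that layer is added to $U_a$ if she has no neighbor there. We use the shift that adds the most bidders and denote the set of added bidders by $K_i\subseteq R_i$.

A pair of neighbors in $R_i\times K_j$ with $j>i$ is brought together by exactly one shift. Therefore
$$|R_i\setminus K_i|\le\frac1L\sum_{j>i}\langle\lambda_{R_i},\lambda_{K_j}\rangle .$$
By the third property of pools,
$$\langle\lambda_{R_i},\lambda_{K_j}\rangle\le Ck|K_j|+\|(\lambda_{R_i}-C)^+\|\,\|\lambda_{R_j}\|\le Ck|K_j|+4k\sqrt{C/\epsilon}\,\sqrt{|R_i||R_j|}.$$
As $L\ge Ck/c$, we obtain
$$|R_i|\le|K_i|+c\sum_{j>i}|K_j|+\frac{4c}{\sqrt{C\epsilon}}\sum_{j>i}\sqrt{|R_i||R_j|}.$$

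Multiply this by $r_i$ and sum over $i$. We have $\sum_{i<j}r_i\le r_j/(M-1)$ and
$$r_i\sqrt{|R_i||R_j|}\le M^{-(j-i)/2}\,\frac{p(R_i)+p(R_j)}2 .$$
With $K:=\bigcup_iK_i$, it follows that
$$p(B)\le\Big(1+\frac c{M-1}\Big)p(K)+\frac{4c}{\sqrt{C\epsilon}\,(\sqrt M-1)}\,p(B)\le\frac{p(K)}\gamma+\epsilon\,p(B),$$
where the last step uses (1). Since $q\le L$ by (B1), we can return the $q$ sets $U_a$ of largest price. ∎

## 5 Improving on the Greedy Mechanism

### 5.1 The Auction PoolClock

Between operations, every remaining bidder is in exactly one of four places. She is *free*, in a pool, in a *thread*, or in the *archive* $Z$. The archive and all threads are independent sets, and they are initially empty. Bidders are not raised while they are in a pool, a thread or the archive.

The following procedure offers an independent set to the archive. Its input $X$ is disjoint from $Z$, and all levels in $X$ are at most $t$.

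> **Insert$(X,t)$**
> 1. Remove from $X$ every bidder who has a neighbor in $Z$ of level greater than $t+w$. Raise her to level $t+1$ and set her free.
> 2. Raise every bidder in $X$ whose level is below $t-w$ to level $t-w$.
> 3. While $X$ contains a bidder of level at most $t$, let $Y:=N(X,Z)$ and do the following.
>    - If $p(X)>2p(Y)$, *swap*: set $Z:=(Z\setminus Y)\cup X$ and then $X:=Y$.
>    - Otherwise, raise each bidder of minimum level in $X$ once.
> 4. Set the bidders in $X$ free.

Threads are organized in *tracks* of $q$ threads each. There is a *primary* track for every $\tau\in\mathbb Z_P$ and a *secondary* track for every pair $(\tau,i)\in\mathbb Z_P\times\{0,\dots,H\}$. By (B3), there are at most $P^2$ tracks. The next procedure adds disjoint independent sets $S_1,\dots,S_q$ to a track with threads $T_1,\dots,T_q$ in round $t$.

> **Deposit**
> 1. Choose $s\in\mathbb Z_q$ minimizing $\sum_jp(N(S_{j+s},T_j))$.
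> 2. For each $j$, *evict* $X_j:=N(S_{j+s},T_j)$ from $T_j$, add $S_{j+s}$ to $T_j$, and call Insert$(X_j,t)$.

We can now state the auction. Let $F$ denote the current set of free bidders, which initially contains all bidders. Pools with a negative round index are empty.

> **PoolClock**
>
> *Main phase.* Perform rounds $t=0,1,\dots$ until no bidder is free or in a pool. Round $t$ has four steps.
> 1. For $i=1,\dots,h$, apply Lemma 7 to $F$ and move the resulting pool $R_{t,i}$ out of $F$.
> 2. Raise every bidder in $F$ once.
> 3. Dissolve the pools $R_{t-(h-i)m,\,i}$ for $i=1,\dots,h$, and let $B$ be their union. Compute $S_1,\dots,S_q$ by Lemma 8, remove them from $B$, and deposit them in the primary track $t\bmod P$.
> 4. For $i=H,H-1,\dots,0$, do the following.
>    - For $j=1,\dots,q$, apply Lemma 5 to the bidders of level $t-i$ in $B$, and remove the resulting set $S_j$ from $B$.
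>    - Deposit $S_1,\dots,S_q$ in the secondary track $(t\bmod P,\,i)$.
>    - Raise once every bidder of level $t-i$ who is still in $B$.
>
>    Afterwards, set the bidders in $B$ free.
>
> *Final phase.* Call the current threads and the current archive *classes*. Make a class of maximum price the new archive $Z$, and set all other bidders free. For $t=0,1,\dots$, until no bidder is free, call Insert$(X,t)$ once for each class, where $X$ consists of the free members of that class of level $t$. The bidders in $Z$ win.

The main result of this section is the following.

**Theorem 9.** *Let*
$$f(c,M):=\frac{(M-1+c)\ln M}{c\,(M-1)}.$$
*PoolClock is a deterministic clock auction with approximation ratio at most*
$$\frac{(1+\epsilon)^3}{(1-\epsilon)^6}\,f(c,M)\,k+O\Big(\frac{k(\log\log k)^4}{\log k}\Big).$$
*It runs in polynomial time, including a polynomial number of calls to $\mathcal A$.*

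We first check that the auction is well defined. Lemma 10 below shows that each call of Insert terminates in polynomial time.

At the start of round $t$, all free bidders have level $t$ and all other bidders have level at most $t$. To see this by induction, note that in round $t$ no bidder is raised beyond level $t+1$. Moreover, Step 2, Step 4 and Insert leave bidders free only at levels above $t$.

Consequently, the pools dissolved in Step 3 have levels $t-H,t-H+m,\dots,t$, and Lemma 8 applies to them. Their union is $\Delta$-sparse, so Lemma 5 applies in Step 4. Every pool $R_{t,i}$ is dissolved exactly once, in round $t+(h-i)m$.

Once $\pi_t$ exceeds the largest value $v_{\max}$, no bidder is free, and $H$ rounds later all pools are empty. In the final phase, all free bidders have level at least $t$ when iteration $t$ begins. Hence both phases have $O(\log v_{\max}+H)$ rounds, and at the end only the independent set $Z$ remains.

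*Proof of Theorem 1, assuming Theorem 9.* By Theorem 4, the algorithm $\mathcal A$ exists for every $c<4$ and all large $k$. Choose $m$ minimal with $\beta^m\ge5$, so that $5\le M<5(1+\epsilon)$. As $c\to4$ and $\epsilon\to0$, the coefficient of $k$ in Theorem 9 tends to $f(4,5)=\frac{\ln5}2$. ∎

Improving on greedy does not require the full strength of Theorem 4. As $M\to1$, we have
$$f(c,M)=1-\Big(\frac12-\frac1c\Big)(M-1)+O\big((M-1)^2\big).$$
So every $c>2$ gives a ratio of $(1-\delta)k$ for some constant $\delta>0$. For fixed large $k$, the algorithm of [24] already suffices.

### 5.2 Analysis of the Performance Ratio

By Proposition 6, it suffices to bound the cost of all raises. We begin with the raises made by Insert.

**Lemma 10.** *Start with an arbitrary independent set as the archive, and make a sequence of calls to Insert in which each value of $t$ occurs at most $Q\ge1$ times. Then every call takes polynomial time, and $p(Z)$ never decreases. The raises in Steps 1 and 3 of all calls together cost at most $201\,Qw^2\,p(Z^*)$, where $Z^*$ is the last archive.*

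*Proof.* An *installation* is an event in which a bidder enters $Z$, where the initial members are included. Its level and price are those of the bidder at that moment. They remain her level and price while she stays in $Z$.

Let $J$ be the total price of all installations. A swap adds $p(X)$ to $J$ and more than $p(X)/2$ to $p(Z)$. Hence $p(Z)$ never decreases, and $J\le2p(Z^*)$. Let $J_t$ be the total price of the installations with level in $[t-2w,t+w]$. Then
$$\sum_tJ_t\le(3w+1)J\le8w\,p(Z^*).\tag4$$
By (B3), we have $k\beta^{-w}\le\frac14$.

*Step 1.* Charge each raise in this step to the current installation of a neighbor $a\in Z$ of level greater than $t+w$. The raise ends at least $w$ levels below the level of $a$. So each of the at most $k$ neighbors of $a$ in $O$ charges at most $\beta^{-w}p(a)$ to this installation, over all calls. The total is at most $J/4\le p(Z^*)$.

*Step 3.* Consider one call. Let $X_0$ be the set $X$ at the start of Step 3, which we may assume to be non-empty. Let $p_0:=p(X_0)$ and $Y_0:=N(X_0,Z)$ at that time. All levels in $X_0$ lie in $[t-w,t]$. Since $|Y_0|\le k|X_0|$, we get
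$$|Y_0|\,\pi_{t-2w}\le k\beta^{-w}p_0\le p_0/4.\tag5$$

After a swap, the new set $X$ comes from the old archive, which was independent. So all its neighbors in the new archive belong to the set that has just been installed. It follows that $X$ alternates between subsets of $X_0$ and subsets of $Y_0$, that $N(X,Z)$ always lies on the other side, and that on each side the successive sets $X$ are nested and decreasing.

Thus, on each side, the minimum level of $X$ never decreases, and it increases in every iteration that raises bidders. For each minimum level there are therefore at most two raising iterations. Every swap at least halves $p(X)$, so there are only polynomially many consecutive swaps. This proves the bound on the running time.

Because of Step 1, all levels in $X_0\cup Y_0$ are at most $t+w$ throughout the call. The members of $N(X,Z)$ of level at least $t-2w$ are counted in $J_t$, and the others belong to $Y_0$. By (5), we always have
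$$p(N(X,Z))\le J_t+p_0/4 .$$
If the first iteration is a swap, then $p_0\le J_t$. Otherwise, $p_0\le2J_t+p_0/2$. In both cases $p_0\le4J_t$, and so $p(N(X,Z))\le2J_t$ throughout the call.

Raises from levels below $t-2w$ concern only $Y_0$, and by (5) they cost at most $p_0/4\le J_t$. There are at most $2(2w+1)$ other raising iterations. Each of them costs at most $p(X)\le2p(N(X,Z))\le4J_t$. Hence Step 3 of this call costs at most $25wJ_t$. By (4), the sum over all calls is at most $200\,Qw^2p(Z^*)$. ∎

Let $W$ be the total price of the winners. The archive of the final phase starts with a class of maximum price, and its price never decreases. Hence **every class has price at most $W$.** We use this to bound what has been deposited.

**Lemma 11.** *The total price deposited in any one track is at most $qW/(1-\epsilon)$.*

*Proof.* Let $A_u$ be the set of bidders deposited in the track at level $u$, and let $V_u:=\pi_u|A_u|$. The track receives one deposit every $P$ rounds, and a deposit in round $t$ has levels in $[t-H,t]$. So the levels of different deposits differ by at least $P-H\ge gm$. In particular, each $A_u$ comes from a single deposit and is $\Delta$-sparse.

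In Deposit, a thread member $a$ and a newly deposited neighbor of $a$ are brought together by exactly one of the $q$ shifts. The price evicted by the best shift is therefore at most $\frac1q$ times the sum of $p(a)$ over all such pairs. Summing over all deposits, the total evicted price is at most
$$\frac1q\sum_{u'\ge u+gm}\pi_u\langle\lambda_{A_u},\lambda_{A_{u'}}\rangle\le\frac\Delta q\sum_{s\ge gm}\beta^{-s/2}\sum_u\sqrt{V_uV_{u+s}}\le\frac\Delta q\cdot\frac{M^{-g/2}}{1-\beta^{-1/2}}\sum_uV_u .$$
Both inequalities use Cauchy–Schwarz. By (B2), the right-hand side is at most $\epsilon\sum_uV_u$. So the $q$ threads of the track have total price at least $(1-\epsilon)\sum_uV_u$ at the end of the main phase. Each of them has price at most $W$. ∎

The next lemma gives the leading term of the ratio.

**Lemma 12.** *The raises in Step 2 of the main phase cost at most $(1+\epsilon)^3(1-\epsilon)^{-5}f(c,M)\,kW$.*

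*Proof.* Let $\alpha_t$ be the value of $\alpha(F)$ at the start of Step 2 in round $t$. The raises in question cost at most $\epsilon\sum_t\pi_t\alpha_t$. By Lemma 7, we have $|R_{t,i}|\ge(1-\epsilon)^3C\alpha_t$ for all $i$.

Every pool is dissolved once. So by Lemma 8, the total price deposited in the primary tracks is at least
$$(1-\epsilon)\gamma\frac qL\sum_t\sum_{i=1}^h\pi_t|R_{t,i}|\ge(1-\epsilon)^4\,\frac{\gamma qh}\rho\sum_t\pi_t\alpha_t .$$
By Lemma 11, it is also at most $PqW/(1-\epsilon)$. Combining the two bounds with (B1) and (B4) gives
$$\epsilon\sum_t\pi_t\alpha_t\le\frac1{(1-\epsilon)^5}\cdot\frac{\epsilon P}h\cdot\frac\rho\gamma\,W\le\frac{(1+\epsilon)^3}{(1-\epsilon)^5}\cdot\frac{\ln M}{c\gamma}\,kW .$$
The claim follows because $f(c,M)=\ln M/(c\gamma)$. ∎

The remaining raises contribute terms of lower order.

**Lemma 13.** *The raises in Step 4 of the main phase, other than those made by Insert, cost at most $2\sigma W$ per secondary track.*

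*Proof.* Consider one iteration of Step 4. Let $u=t-i$, and let $X$ be the set of bidders raised at its end. This set was available when each $S_j$ was computed, so $\alpha(X)\le\sigma|S_j|$ for all $j$. Hence the iteration costs at most
$$\epsilon\pi_u\alpha(X)\le\frac\sigma q\sum_jp(S_j).$$
Summing over the deposits in one track and applying Lemma 11 proves the claim. ∎

**Lemma 14.** *The raises made by Insert in both phases cost $O(qP^2w^2)\cdot W$.*

*Proof.* A round of the main phase makes $H+2\le P$ deposits, and hence at most $qP$ calls to Insert. The last archive of this phase is a class, so its price is at most $W$. The final phase makes at most $qP^2+1$ calls for each $t$. Applying Lemma 10 to each phase bounds the cost of Steps 1 and 3 of Insert as claimed.

Step 2 of Insert raises no one in the final phase. In the main phase, it is applied to a subset of a set $X_j=N(S_{j+s},T_j)$. We have $|X_j|\le k|S_{j+s}|$, and all levels in $S_{j+s}$ are at least $t-H$. By (B3), this step therefore costs at most
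$$\pi_{t-w}|X_j|\le k\beta^{H-w}\,p(S_{j+s})\le p(S_{j+s})/k .$$
By Lemma 11 and (B3), the sum over all deposits is at most $2qP^2W/k\le2W$. ∎

*Proof of Theorem 9.* We checked feasibility and the running time in Section 5.1. Every raise is covered by Lemma 12, 13 or 14, and there are at most $P^2$ secondary tracks. The total cost is thus at most
$$\Big(\frac{(1+\epsilon)^3}{(1-\epsilon)^5}f(c,M)\,k+O\big(\sigma P^2+qP^2w^2\big)\Big)W .$$
Now (B5) and Proposition 6 give the stated ratio. ∎

## 6 Achieving a sublinear ratio for conflict graphs of bounded degree

If the whole instance is sparse, no pools are needed.

*Proof of Theorem 2.* Create an item for each edge of the graph and a private item for each vertex. Every bidder wants her private item and the items of her incident edges. Bundles have size at most $k:=d+1$, and all loads are at most $2$. So the set of all bidders is $2k$-sparse.

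Take $c=m=1$ and $\epsilon=\frac14$, and redefine $\Delta:=2k$. This only decreases $\Delta$, so (B2) remains valid. In round $t$ of the main phase, replace Steps 1–3 by moving all free bidders into $B$. In Step 4, perform only the iteration $i=0$. The algorithm $\mathcal A$ is never called, and only $P$ tracks are used.

The proofs of Lemmas 10, 11, 13 and 14 apply unchanged, and these lemmas now cover all raises. The total cost is
$$O(\sigma P+qP^2w^2)\cdot W=O\Big(\frac{d(\log\log d)^2}{\log d}\Big)\cdot W .$$
Proposition 6 completes the proof. ∎

## 7 Conclusion

We have shown that the greedy ratio $k$ is not the limit of deterministic truthful mechanisms for bundles of size at most $k$. For large $k$, a polynomial-time clock auction achieves ratio $0.805k$.

We do not claim that this constant is optimal. The hardness results of [13, 18] give the lower bound $(\frac14-o(1))k$, and it remains open whether a deterministic truthful mechanism can match it. Our lower-order terms decay slowly, so we obtain no improvement for small $k$. It would also be interesting to handle private bundles of different sizes, where a bidder may profit from declaring a superset of her bundle.

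## Appendix A. Proof of Lemma 5

Let $n:=|X|$, $\alpha:=\alpha(X)$ and $\delta:=2\ln\ln\Delta/\ln\Delta$. By sparsity, every non-empty $Y\subseteq X$ induces a graph of average degree at most $\Delta-1$. We compute two independent sets and return the larger one.

The first is produced by the minimum-degree greedy algorithm and has size at least $n/\Delta$. If $\alpha\le2\delta n$, its ratio is at most $2\delta\Delta=4\Delta\ln\ln\Delta/\ln\Delta$. So assume that $\alpha>2\delta n$.

For the second, solve the semidefinite program that maximizes $\sum_ex_e$ over vectors $y_0$ and $y_e$, $e\in X$, subject to
$$\|y_0\|=1,\qquad\langle y_0,y_e\rangle=\|y_e\|^2=x_e,\qquad\langle y_e,y_{e'}\rangle=0\ \text{ for neighbors }e,e'.$$
Its value is at least $\alpha$, and $x_e\le1$ for all $e$. Hence $U:=\{e:x_e\ge\delta\}$ satisfies $|U|\ge\alpha-\delta n\ge\alpha/2$.

Let $\kappa:=\frac12\ln\Delta$. For $e\in U$, put $a_e:=\sqrt{\delta\kappa}\,(y_e/x_e-y_0)$. Then $\|a_e\|^2=\delta\kappa(1/x_e-1)\le\kappa$, and $\langle a_e,a_{e'}\rangle=-\delta\kappa=-\ln\ln\Delta$ for neighbors. Replace every coordinate by $s:=2\lceil\kappa\rceil$ copies scaled by $s^{-1/2}$. This preserves inner products and makes all entries smaller than $1$ in absolute value.

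For independent uniform signs $\zeta_i$, define $\mu_e:=\prod_i(1+\zeta_ia_{e,i})\ge0$. Then $\mathbb E\mu_e=1$ and
$$\mathbb E[\mu_e\mu_{e'}]=\prod_i(1+a_{e,i}a_{e',i})\le\exp\langle a_e,a_{e'}\rangle .$$
For $\nu\in\mathbb R^U_{\ge0}$, let
$$G(\nu):=2\sum_e\nu_e-\sum_e\nu_e^2-2\sum_{\{e,e'\}\text{ neighbors}}\nu_e\nu_{e'} .$$
With $\theta:=\ln\Delta/(2\Delta)$, we obtain
$$\mathbb E\,G(\theta\mu)\ge|U|\Big(2\theta-\theta^2\Big(\sqrt\Delta+\frac\Delta{\ln\Delta}\Big)\Big)\ge\theta|U| .$$
All conditional expectations are sums of explicit products. So we can fix the signs one at a time and reach a vector $\nu$ with $G(\nu)\ge\theta|U|$.

As in the argument of Motzkin and Straus [22], $G$ is affine along a transfer of mass between two neighbors. We can therefore move all the mass of one of them to the other without decreasing $G$, and repeat this until the support of $\nu$ is independent. Then $G(\nu)=\sum_e(2\nu_e-\nu_e^2)$ is at most the size of the support. The support thus has size at least $\theta|U|\ge\alpha\ln\Delta/(4\Delta)$.

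The semidefinite program and the vectors can be computed to within any inverse polynomial error in deterministic polynomial time. A sufficiently small error changes the bounds above by a factor of $1+o(1)$, which the constant $5$ in $\sigma$ absorbs. ∎

## Appendix B. Conditions satisfied by our choice of parameters

For all sufficiently large $k$, the following hold.

- **(B1)** $q\le L$ and $\rho\le(1+\epsilon)k/c$.
- **(B2)** $\Delta M^{-g/2}\le\epsilon q\,(1-\beta^{-1/2})$.
- **(B3)** $H+2\le P$, $\ qP^2\le k$, $\ \beta^H\le k$ and $\beta^w\ge k^3$.
- **(B4)** $\epsilon P/h\le(1+\epsilon)^2\ln M$.
- **(B5)** $\sigma P^2+qP^2w^2=O(k(\log\log k)^4/\log k)$.

*Proof.* The parameters $g$, $h$, $H$ and $P$ are $O(\log\log k)$. Moreover, $w=O(\log k)$ and $\Delta=O(k\log\log k)$.

(B1): We have $L\ge Ck/c\ge k\ge q$ and $\rho\le k/c+1$.

(B2): We have $\Delta/q=O(\log^3k\,\log\log k)$, whereas $M^{g/2}\ge\ln^4k$.

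(B3): We have $P-H=(g+1)m\ge2$, $\ qP^2=o(k)$ and $\beta^H=(\log k)^{O(1)}$. The last inequality holds by the choice of $w$.

(B4): We have $P/h\le(1+\epsilon)m$ and $\epsilon\le(1+\epsilon)\ln\beta$, and $m\ln\beta=\ln M$.

(B5): We have $\sigma=O(k(\log\log k)^2/\log k)$ and $qw^2=O(k/\log k)$. ∎
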